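\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\zz}{\mathfrak z}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\tl}{\tilde\lambda}
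\newcommand{\meas}{\operatorname{meas}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\mathrm{Id}}

\title[KAM for Klein Gordon on $\Sp^d$: a short proof]{A short proof of the KAM theorem for the Klein Gordon equation on $\Sp^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gr\'ebert and Paturel constructed linearly stable quasi-periodic solutions of the Klein Gordon equation on $\Sp^d$, by means of an abstract KAM theorem for normal frequencies of unbounded multiplicity. We give a short, self-contained proof of both results. The whole homological equation is solved by one weighted time average along the flow of the normal form, and the resulting estimate does not involve the multiplicities. No off-diagonal decay of matrices is needed, and the iteration runs in a single class of Hamiltonians, for all values of the parameter.
\end{abstract}

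\maketitle
\tableofcontents

\section{Introduction.}

KAM theory for Hamiltonian PDEs began with equations in one space variable \cite{Kuk,Pos}. On higher dimensional tori, quasi-periodic solutions were first constructed by Bourgain \cite{B98}, and a reducible normal form was obtained by Eliasson and Kuksin \cite{EK}; see also \cite{EGK}. On spheres and other homogeneous spaces, Nash--Moser methods give existence without stability \cite{BCP}. Existence together with linear stability for the Klein Gordon equation on $\Sp^d$ is the theorem of Gr\'ebert and Paturel \cite{GP}, which we prove again here.

\medskip

The obstacle is that the $j$-th eigenspace of the Laplacian has dimension of order $j^{d-1}$. Dividing the entries of a large block by small divisors gives a good bound for its Hilbert--Schmidt norm, but the iteration needs its operator norm. In \cite{GP} this is handled with a matrix norm measuring off-diagonal decay, a second class of Hamiltonians with better decay, and a lemma of Delort--Szeftel type that treats three regimes of blocks. The homological equation is split into four components. The domain shrinks to the torus, so the flows of jet functions must be analysed in detail. Related block estimates are used in the later reducibility results \cite{FG,FGN}.

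Our starting point is that the flow $\phi^t$ of a normal form $h$ is unitary on each block, and so preserves the sup norm of a Hamiltonian vector field. Let $\chi$ be a Schwartz function of integral $1$ whose Fourier transform vanishes outside $(-1,1)$. If all the frequencies of $t\mapsto P\circ\phi^t$ have modulus at least $\ka$, then
\begin{equation}\label{idea}
S=-\int_\R\chi(t)\int_0^{t/\ka}P\circ\phi^u\,du\,dt
\end{equation}
solves $\{S,h\}=P$, and visibly $S$ is at most $C/\ka$ times larger than $P$. This has three consequences.
\begin{itemize}
\item All components of the homological equation are solved at once. The sizes of the blocks appear only in the measure estimate.
\item Nothing has to be known about off-diagonal blocks, so one class of Hamiltonians, closed under Poisson brackets, is enough. All changes of variables are estimated by one Lie series.
\item Formula \eqref{idea} and its bound make sense for resonant parameters too. The iteration is therefore defined and convergent for every parameter, and no extension from Cantor sets is needed.
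\end{itemize}
We also keep the domain of fixed size, by letting the terms of degree $0$, $1$ and $2$ decay at three different geometric rates. No Fourier truncation is used.

These tools have been used before in other contexts. Formula \eqref{idea} is the classical counterpart of the generator of Hastings' quasi-adiabatic continuation \cite{HW}, in the form given in \cite[Section 2]{BMNS}. Fourier integrals of this type were used by Bhatia, Davis and McIntosh \cite{BDM} to solve Sylvester's equation with dimension-free bounds. Sup norms of regularizing vector fields come from P\"oschel \cite{Pos}. The triangular structure given by the degree is exploited in \cite{B05,CFP}, with different rates for different degrees in \cite{B05}. Iterations defined for all parameters through a smooth cut-off of the divisors appear for instance in \cite{BBHM}. The measure estimate follows the strategy of \cite{GP}. What we add is the observation that \eqref{idea} removes the difficulty caused by the multiplicities, and the proof that results. No statement of \cite{GP} is used.

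\medskip

Let us state the result on the sphere. Let $\Psi_a$, $a=(j,\ell)\in\mathcal E$, be a real orthonormal basis of spherical harmonics, with $-\Delta\Psi_a=j(j+d-1)\Psi_a$. Fix $m>0$ and a set $\A\subset\mathcal E$ with $n$ elements, and put $\Lc=\mathcal E\setminus\A$. For $\rho\in[1,2]^\A=[1,2]^n$, define $M_\rho\Psi_a=\rho_a\Psi_a$ if $a\in\A$ and $M_\rho\Psi_a=0$ if $a\in\Lc$. With $g$ real analytic on $\Sp^d\times\R$, consider
\begin{equation}\label{KG}
(\p_t^2-\Delta+m+\delta M_\rho)u+\eps g(x,u)=0,\qquad t\in\R,\ x\in\Sp^d .
\end{equation}
The linear frequencies are
\begin{align*}
\om_{0,a}(\rho)&=\sqrt{j(j+d-1)+m+\delta\rho_a}&&\text{for }a=(j,\ell)\in\A,\\
\lambda_a&=\sqrt{j(j+d-1)+m}&&\text{for }a=(j,\ell)\in\Lc.
\end{align*}
Given $I\in[1,2]^n$, set
$$u_1(\theta,x)=\sum_{a\in\A}\sqrt{2I_a/\om_{0,a}}\,\cos\theta_a\,\Psi_a(x).$$
Then $u_1(\theta+t\om_0,x)$ solves \eqref{KG} when $\eps=0$.

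\begin{theorem}\label{thmKG}
Let $s>1$. There are $\sigma,\eps_0,C>0$, depending only on $d,m,\A,s,g$, with the following property. If $0<\delta\le1$ and $0<\eps\le\min(\eps_0,\delta^{61})$, there are a closed set $\D'\subset[1,2]^n$ and a map $\om':[1,2]^n\to\R^n$ with
$$\meas([1,2]^n\setminus\D')\le C\eps^{1/400},\qquad |\om'-\om_0|_{C^1}\le C\eps .$$
For each $\rho\in\D'$ there is a function $u(\theta,x)$, $2\pi$-periodic and real analytic in $\theta$ for $|\Im\theta|<\sigma/2$ and smooth in $x$, such that
$$\sup_{|\Im\theta|<\sigma/2}\|u(\theta,\cdot)-u_1(\theta,\cdot)\|_{H^s(\Sp^d)}\le\eps^{11/12}$$
and $u(\theta+t\om'(\rho),x)$ is a linearly stable solution of \eqref{KG} for every $\theta\in\T^n$.
\end{theorem}

Linear stability is made precise in Theorem \ref{main}(iii). In \cite{GP} the exponent of $\delta$ depends on $d$, the modes in $\A$ must have distinct degrees, and $g$ must vanish to second order at $u=0$. None of this is needed here. For the constant $C$ in the bound on $\om'$, see Remark \ref{rem}.

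Section \ref{s2} states the abstract theorem and Section \ref{s3} deduces Theorem \ref{thmKG} from it. The abstract theorem is proved in Sections \ref{s4}--\ref{s6}.

\section{Setting and abstract KAM theorem.}\label{s2}

\noindent{\bf Clusters and phase space.}
Let $\Lc$ be an index set with a weight $w:\Lc\to\{1,2,\dots\}$. We assume that the cluster $[a]=\{b: w_b=w_a\}$ has at most $C_bw_a^{d^*}$ elements. For $t\in\R$, let $Y_t$ be the space of sequences $\zeta=(\zeta_a)_{a\in\Lc}$, $\zeta_a=(p_a,q_a)\in\C^2$, with
$$\|\zeta\|_t^2=\sum_a w_a^{2t}|\zeta_a|^2<\infty .$$
Let $E_t=\C^n\times\C^n\times Y_t$, with points $z=(\theta,r,\zeta)$ and norm $\|z\|_t^2=|\theta|^2+|r|^2+\|\zeta\|_t^2$. Norms on $\C^n$ and $\C^2$ are Hermitian, while $\lan\cdot,\cdot\ran$ is bilinear. For $\sigma,\mu\in(0,1]$ set
$$\Oc^s(\sigma,\mu)=\{z\in E_s:\ |\Im\theta|<\sigma,\ |r|<\mu^2,\ \|\zeta\|_s<\mu\}.$$
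Functions on this set are $2\pi$-periodic in $\theta$, and changes of variables commute with the translations of $\theta$ by $2\pi\Z^n$. An object is called real if it is real at real points. With $J(p_a,q_a)=(-q_a,p_a)$, the Hamiltonian vector field and the Poisson bracket are
$$X_f=(\p_rf,\,-\p_\theta f,\,J\nabla_\zeta f),\qquad \{f,g\}=df\cdot X_g .$$

\noindent{\bf Parameters.}
The parameter $\rho$ varies in a compact convex set $\D\subset\R^p$ of positive measure. On such a set the $C^1$ norm is equivalent to Whitney's extension norm, and either one may be used below.

\medskip
\noindent{\bf Normal forms.}
For a matrix $M$ indexed by $\Lc$, with $2\times2$ entries, let $M_{[a]}$ be its diagonal block on $[a]$. Put
$$|M|_\beta=\sup_a w_a^{2\beta}\|M_{[a]}\|,$$
where $\|\cdot\|$ is the operator norm. A matrix $A$ is \emph{on normal form} if it is real, symmetric, block diagonal with respect to the clusters, and commutes with $J$. Equivalently, each block is a Hermitian matrix in the variables $p_a+iq_a$. A \emph{normal form Hamiltonian} is a real function
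$$h=e(\rho)+\lan\om(\rho),r\ran+\tfrac12\lan\zeta,A(\rho)\zeta\ran$$
with $A(\rho)$ on normal form.

\medskip
\noindent{\bf Perturbations.}
Fix $s,\beta>0$. We consider real functions $f$ on $\Oc^s(\sigma,\mu)\times\D$ such that $f$ and $\p_\rho f$ are continuous and holomorphic in $z$. We set
$$[f]^{s,\beta}=\max_{j=0,1}\ \sup_{z,\rho}\ \max\big(|\p_\rho^jf|,\ \mu\|\p_\rho^j\nabla_\zeta f\|_{s+\beta},\ \mu^2|\p_\rho^j\nabla_\zeta^2f|_\beta\big).$$

\subsection{Hypotheses on the frequencies}
Let
$$h_0=\lan\om_0(\rho),r\ran+\tfrac12\lan\zeta,A_0\zeta\ran,\qquad (A_0\zeta)_a=\lambda_a\zeta_a,$$
where $\om_0\in C^1(\D,\R^n)$ and the $\lambda_a$ are constants. Let $c_0>0$ and $0<\delta_0<1$. Hypotheses A2 and A3 are required for every $\om\in C^1(\D,\R^n)$ with $|\om-\om_0|_{C^1}<\delta_0$.

\smallskip
\noindent{\bf Hypothesis A1.} For some $\gamma\ge1$ and all $a,b\in\Lc$,
$$c_0w_a^\gamma\le\lambda_a\le c_0^{-1}w_a^\gamma,\qquad|\lambda_a-\lambda_b|\ge c_0|w_a-w_b|.$$

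\noindent{\bf Hypothesis A2.} For each $k\in\Z^n\setminus\{0\}$, either all the functions
\begin{equation}\label{div}
\lan k,\om\ran,\quad\lan k,\om\ran+\lambda_a,\quad\lan k,\om\ran+\lambda_a+\lambda_b,\quad\lan k,\om\ran+\lambda_a-\lambda_b\qquad(a,b\in\Lc)
\end{equation}
have modulus at least $\delta_0$ on $\D$, or there is a unit vector $\zz\in\R^p$ such that $\p_\zz\lan k,\om\ran\ge\delta_0$ on $\D$.

\smallskip
\noindent{\bf Hypothesis A3.} There are constants $\alpha_1,\alpha_2,C>0$ such that, for all $\ka>0$ and $N\ge1$, the inequalities
$$|\lan k,\om(\rho)\ran+\lambda_a-\lambda_b|\ge\ka\qquad(0<|k|\le N,\ a,b\in\Lc)$$
hold for all $\rho$ outside a set of measure at most $CN^{\alpha_1}(\ka/\delta_0)^{\alpha_2}$.

\subsection{The abstract KAM theorem}
In the abstract setting, the constants $C,c,\eps_0$ may depend on $n,\D,s,\beta,\sigma,\mu,C_b,d^*,c_0,\gamma$, on the constants in A3 and on a bound for $|\om_0|_{C^1}$. They do not depend on $\delta_0$, $\eps$ or $f$. Since $A_0$ is unbounded, we also use the dense subspace $E^\sharp=E_{s+\gamma}$ of $E_s$. On it $h_0$ is holomorphic and $X_{h_0}$ takes values in $E_s$.

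\begin{theorem}\label{main}
Assume A1, A2 and A3, and let $\alpha=\min(1,\alpha_2)/200$. There are $\eps_0,C>0$ such that the following holds whenever
$$[f]^{s,\beta}\le\eps\le\min(\eps_0,\delta_0^{30}).$$
There are a closed set $\D'\subset\D$ with $\meas(\D\setminus\D')\le\eps^\alpha$, and $C^1$ maps $\om$ and $A$ on $\D$, with $A$ on normal form. For each $\rho\in\D'$ there is a real analytic symplectic diffeomorphism $\Phi$ from $\Oc^s(\sigma/2,\mu/2)$ onto an open subset of $\Oc^s(\sigma,\mu)$. They have the following properties.
\begin{itemize}
\item[(i)] $\Phi$ sends points of $E^\sharp$ to $E^\sharp$, and at these points
$$(h_0+f)\circ\Phi=\lan\om,r\ran+\tfrac12\lan\zeta,A\zeta\ran+\tilde f,$$
the vector fields being conjugated as well. The function $\tilde f$ is holomorphic on $\Oc^s(\sigma/2,\mu/2)$, and $\p_\theta\tilde f$, $\p_r\tilde f$, $\nabla_\zeta\tilde f$, $\nabla^2_\zeta\tilde f$ vanish for $r=\zeta=0$.
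\item[(ii)] $\|\Phi-\Id\|_s\le C\eps^{23/25}\le\eps^{11/12}$ and $|\om-\om_0|_{C^1}+\sup_\D|A-A_0|_\beta\le C\eps$.
\item[(iii)] The solutions $t\mapsto\Phi(\theta+t\om,0,0)$ are linearly stable. That is, $JA$ generates a unitary group of $Y_s$, so its spectrum is purely imaginary. Moreover, in the new coordinates, the $r$ and $\zeta$ components of every solution of the linearized equation are bounded for $t\in\R$.
\end{itemize}
\end{theorem}

When $2s\ge\gamma$, so that $h_0$ is defined on $E_s$, the identity in (i) extends to the whole domain by density.

\begin{remark}\label{rem}
The hypotheses of the abstract theorem of \cite{GP} are more restrictive than ours. Their norm also controls the off-diagonal blocks of $\nabla^2_\zeta f$, and their lower bounds in A2 and A3 carry extra weights. On block diagonal matrices their matrix norm equals $|\cdot|_\beta$. Two points of the printed statements need a comment.

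First, the bounds on $\om-\om_0$ and $A-A_0$ are printed there with $\eps$ in place of $C\eps$. The constant is necessary: $f=\eps\mu^{-2}r_1$ has norm $\eps$ and shifts $\om$ by $\eps\mu^{-2}$. Likewise, in Theorem \ref{thmKG} the first order shift is proportional to $g$.

Second, $\D$ is only called compact there. The measure estimates, there as here, deduce from A2 that the divisors are monotone along lines. We have made explicit the two assumptions behind this deduction: $\D$ is convex and $A_0$ does not depend on $\rho$. Both hold for \eqref{KG}.
\end{remark}

\section{Application to Klein Gordon on $\Sp^d$}\label{s3}

Increasing $s$ strengthens Theorem \ref{thmKG}, so let $s>d/2$ be an integer. Put $w_{(j,\ell)}=j+1$ and $\D=[1,2]^n$; then $d^*=d-1$. We use the norm $\|v\|^2_{H^s}=\sum w_a^{2s}|\lan v,\Psi_a\ran|^2$. Define
$$\hat u(\theta,r,\zeta)=\sum_{a\in\A}\sqrt{2(I_a+r_a)/\om_{0,a}}\,\cos\theta_a\,\Psi_a+\sum_{a\in\Lc}\lambda_a^{-1/2}p_a\Psi_a$$
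and
$$f=\eps\int_{\Sp^d}G(x,\hat u)\,dx,\qquad G(x,u)=\int_0^ug(x,v)\,dv .$$
These are the usual coordinates, with action-angle variables for the modes in $\A$. In them, \eqref{KG} is the Hamiltonian system of $h_0+f$.

\begin{lemma}\label{KG1}
A1, A2 and A3 hold with $\gamma=1$, $\alpha_1=n+1$, $\alpha_2=1/2$ and $\delta_0=c\delta^2$. The constants depend only on $d,m,\A$.
\end{lemma}

\begin{proof}
The $\lambda_a$ are positive, increase strictly with $w_a$, and satisfy
\begin{equation}\label{asy}
\lambda_a=w_a+\tfrac{d-3}2+O(1/w_a).
\end{equation}
This gives A1. For $\zz=k/|k|$ we have $\p_\zz\lan k,\om_0\ran\ge2c'\delta|k|$, with $c'=c'(d,m,\A)>0$. If $c$ is small and $|\om-\om_0|_{C^1}<c\delta^2$, it follows that $\p_\zz\lan k,\om\ran\ge c'\delta\ge\delta_0$. This is A2. By Fubini's theorem it also gives
\begin{equation}\label{pull}
\meas\{\rho:\lan k,\om(\rho)\ran\in Z\}\le C\delta^{-1}\meas Z
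\end{equation}
for every Borel set $Z\subset\R$.

For A3 we may assume $\ka\le1$, and only the differences $\lambda_b-\lambda_a\in[-CN,CN]$ matter. By \eqref{asy}, those with $\min(w_a,w_b)>\ka^{-1/2}$ lie within $C\ka^{1/2}$ of an integer. The others take at most $CN\ka^{-1/2}$ values. So the $\ka$-neighbourhood $Z$ of all these differences has measure at most $CN\ka^{1/2}$. Summing \eqref{pull} over $0<|k|\le N$ gives $CN^{n+1}\ka^{1/2}/\delta\le CN^{n+1}(\ka/\delta_0)^{1/2}$.
\end{proof}

\begin{lemma}\label{KG2}
For $\sigma,\mu$ small enough, $[f]^{s-1/2,\,1/2}\le C\eps$.
\end{lemma}

\begin{proof}
Choose a compact interval containing $0$ and all values of $u_1$ for real $\theta$. The functions $g$ and $G$ extend holomorphically in $u$ to a complex neighbourhood $U$ of it. We use the standard composition property of Sobolev spaces. For each integer $l>d/2$, the map $v\mapsto g(\cdot,v)\in H^l$ is holomorphic on the set of $v\in H^l$ with values in $U$. It is bounded on bounded sets of functions with values in a fixed compact subset of $U$. The same holds for $G$ and for the $u$-derivatives of $g$.

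For small $\sigma,\mu$, the map $\hat u$ is holomorphic from $\Oc^{s-1/2}(\sigma,\mu)$ into such a bounded subset of $H^s$. The function $f$ does not depend on the $q_a$, and
$$\frac{\p f}{\p p_a}=\frac{\eps}{\sqrt{\lambda_a}}\int g(x,\hat u)\Psi_a\,dx,\qquad
\frac{\p^2f}{\p p_a\p p_b}=\frac{\eps}{\sqrt{\lambda_a\lambda_b}}\int\p_ug(x,\hat u)\Psi_a\Psi_b\,dx .$$
The first formula gives $\|\nabla_\zeta f\|_{s+1/2}\le C\eps$. The second gives
$$\|(\nabla_\zeta^2f)_{[a]}\|\le\eps\lambda_a^{-1}\|\p_ug(\cdot,\hat u)\|_{L^\infty}\le C\eps/w_a.$$
Since $\p_\rho\hat u$ is bounded in $H^s$, the $\rho$-derivatives obey the same bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmKG}]
If $\eps\le\delta^{61}$ and $\eps$ is small, then $C\eps\le(c\delta^2)^{30}$. So Theorem \ref{main} applies, with $\alpha=1/400$. Set $\om'=\om$ and $u(\theta,\cdot)=\hat u(\Phi(\theta,0,0))$. Then $\|u-u_1\|_{H^s}\le C\eps^{23/25}\le\eps^{11/12}$, and only the smoothness in $x$ remains to be proved.

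The identity
$$(1-\Delta)u=-(\om'\cdot\p_\theta)^2u+(1-m-\delta M_\rho)u-\eps g(x,u)$$
holds for real $\theta$, hence on the whole strip $|\Im\theta|<\sigma/2$. If $u$ is holomorphic on this strip with values in $H^l$, $l\ge s$, so is the right hand side. Then $u$ is holomorphic with values in $H^{l+2}$, and we conclude by induction.
\end{proof}

\section{Poisson brackets and Hamiltonian flows.}\label{s4}

Write $E=E_s$, and let $\|\cdot\|$ denote both its norm and the associated operator norm. For $\frac12\le\nu\le1$ set
$$\Oc_\nu=\Oc^s(\nu\sigma,\nu\mu),\qquad\Oc_\nu^\sharp=\Oc_\nu\cap E^\sharp .$$
All indices such as $\nu-\eta$ below lie in $[\frac12,1]$. With $c_1=\min(\sigma,\mu^2)$, the ball of radius $c_1\eta$ around any point of $\Oc_{\nu-\eta}$ is contained in $\Oc_\nu$.

\subsection{The space of Hamiltonians}
Let $W$ multiply $\zeta_a$ by $w_a^\beta$ and fix $\theta$ and $r$. Let $\Pi_a$ be the projection onto the coordinates $\zeta_b$, $b\in[a]$. For an operator $M$ on $E$ put
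$$\|M\|_*=\max\Big(\|WM\|,\ \|MW\|,\ \sup_a\|\Pi_aWMW\Pi_a\|\Big)\ \ge\|M\|.$$
Since $\|WMM'W\|\le\|WM\|\,\|M'W\|$, we have
\begin{equation}\label{alg}
\|MM'\|_*\le\|M\|_*\|M'\|_* .
\end{equation}
This norm is a supremum of moduli of finite linear combinations of entries of $M$. Hence Cauchy's inequality and the triangle inequality for integrals hold for it.

Let $\Hc_\nu$ be the Banach space of functions $f$ on $\Oc_\nu\times\D$ such that $f$ and $\p_\rho f$ are continuous and holomorphic in $z$, and
$$|f|_\nu=\max\big(|f|_\nu^0,\ \max_i|\p_{\rho_i}f|_\nu^0\big)<\infty,\qquad
|f|^0_\nu=\sup_{\Oc_\nu\times\D}\big(|f|+\|X_f\|+\|DX_f\|_*\big).$$

\begin{lemma}\label{embed}
$|f|_{9/10}\le C[f]^{s,\beta}$.
\end{lemma}

\begin{proof}
Let $[f]^{s,\beta}=1$. By Cauchy's inequality, the full gradient of $f$ is bounded by $C$ in $E_{s+\beta}$ on $\Oc_{19/20}$. By Cauchy's inequality again, on $\Oc_{9/10}$ the full Hessian has norm at most $C$ from $E_s$ to $E_{s+\beta}$. As it is symmetric, it has the same norm from $E_{-s-\beta}$ to $E_{-s}$. Interpolation between weighted $\ell^2$ spaces then bounds it from $E_{s-\beta}$ to $E_s$. Thus $\|WDX_f\|+\|DX_fW\|\le C$. The third term of $\|DX_f\|_*$ is $|\nabla_\zeta^2f|_\beta\le\mu^{-2}$. The same argument applies to $\p_\rho f$.
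\end{proof}

\subsection{Degrees and Fourier modes}
We use the following invariance. Let $T$ be an affine bijection of $\Oc_\nu$ that multiplies the symplectic form by a constant of modulus one. Suppose its linear part is unitary and commutes with $W$ and all the $\Pi_a$. Up to that constant, $X_{f\circ T}$ is the pull-back of $X_f$, so
\begin{equation}\label{inv}
|f\circ T|^0_\nu=|f|^0_\nu .
\end{equation}

Give degree $0$ to $\theta$, degree $1$ to $\zeta$ and degree $2$ to $r$. The homogeneous parts and the Fourier modes of $f$ are
\begin{align*}
f^{(m)}(z)&=\frac1{2\pi}\int_0^{2\pi}e^{-imt}f(\theta,e^{2it}r,e^{it}\zeta)\,dt,\\
\hat f_k(z)&=\frac1{(2\pi)^n}\int_{\T^n}e^{-i\lan k,y\ran}f(\theta+y,r,\zeta)\,dy .
\end{align*}
Note that $\hat f_k$ includes the factor $e^{i\lan k,\theta\ran}$. From \eqref{inv}, and from a shift of the contour in $y$, we get
\begin{equation}\label{proj}
|f^{(m)}|_\nu\le|f|_\nu,\qquad|\hat f_k|_{\nu-\eta}\le e^{-\sigma\eta|k|}|f|_\nu .
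\end{equation}
We write $f^{\ge3}=f-f^{(0)}-f^{(1)}-f^{(2)}$. The bracket of terms of degrees $m$ and $m'$ has degree $m+m'-2$.

The \emph{normal part} of $f$ is the normal form Hamiltonian
$$\Nc f=\hat f_0(0)+\lan\p_r\hat f_0(0),r\ran+\tfrac12\lan\zeta,B\zeta\ran .$$
Here $B$ is block diagonal, with $B_{[a]}=\frac12(M_{[a]}-JM_{[a]}J)$ and $M=\nabla_\zeta^2\hat f_0(0)$. The map $\Nc$ is a projection, it preserves degrees and reality, and
\begin{equation}\label{Nf}
|\Nc f|_1\le C\big(|f^{(0)}|_\nu+|f^{(2)}|_\nu\big).
\end{equation}

\subsection{Brackets and flows}
Write $\ad_Sg=\{g,S\}$, and let $\Phi_S^t$ be the flow of $X_S$.

\begin{lemma}\label{lie}
There is a constant $C_1\ge\max(1,c_1^{-1})$ such that, for $S,g\in\Hc_\nu$ and $l\ge1$,
\begin{equation}\label{ad}
\frac1{l!}|\ad_S^lg|_{\nu-\eta}\le\big(C_1\eta^{-1}|S|_\nu\big)^l|g|_\nu .
\end{equation}
The same holds for the norms $|\cdot|^0$. If $C_1\eta^{-1}|S|_\nu\le\frac12$, then for $0\le t\le1$ the map $\Phi_S^t:\Oc_{\nu-\eta}\to\Oc_\nu$ is holomorphic and symplectic, and
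$$\|\Phi_S^t-\Id\|\le|S|_\nu,\qquad\|D\Phi_S^t-\Id\|\le e^{|S|_\nu}-1,\qquad g\circ\Phi_S^t=\sum_{l\ge0}\frac{t^l}{l!}\ad_S^lg .$$
\end{lemma}

\begin{proof}
We have $|\{g,S\}|\le\|X_g\|\|X_S\|$ pointwise, and
\begin{align}
X_{\{g,S\}}&=DX_g\,X_S-DX_S\,X_g,\label{comm}\\
DX_{\{g,S\}}&=D(DX_g)[X_S]-D(DX_S)[X_g]+DX_g\,DX_S-DX_S\,DX_g .\notag
\end{align}
Cauchy's inequality and \eqref{alg} give $|\{g,S\}|^0_{\nu-\eta}\le C\eta^{-1}|g|^0_\nu|S|^0_\nu$. The series over $a\in\Lc$ defining the bracket and its $\rho$-derivative converge uniformly, because $s>0$ and the clusters are finite. So the bracket is $C^1$ in $\rho$, and Leibniz' rule gives the same bound for $|\cdot|$. To get \eqref{ad}, apply this bound $l$ times with loss $\eta/l$ and use $l^l\le e^ll!$.

Under the smallness condition, $\|X_S\|\le c_1\eta/2$. Trajectories starting in $\Oc_{\nu-\eta}$ therefore exist and stay in $\Oc_\nu$ for complex times $|t|<2$. The series is the Taylor series in $t$ of $g\circ\Phi^t_S$. The two bounds follow from the differential equation and its linearization.
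\end{proof}

\section{Homological equation}\label{s5}

From now on
$$\ka=\eps^{1/25}.$$
Then $\ka/\delta_0\le\eps^{1/150}$, and $2\ka\le\min(\delta_0,c_0,1)$ if $\eps_0$ is small. In this section $h$ is a normal form Hamiltonian, with frequency $\om$ and matrix $A$, such that
\begin{equation}\label{close}
|h-h_0|_1\le\eps^{1/2}.
\end{equation}

\subsection{The small divisors}
Label the eigenvalues $\tl_b$, $b\in[a]$, of the Hermitian block $A_{[a]}$ in the same order as the $\lambda_b$. By Weyl's inequality, the ordered eigenvalues of a Hermitian matrix are $1$-Lipschitz for the operator norm. So for small $\eps_0$, \eqref{close} gives $|\om-\om_0|_{C^1}<\delta_0$ and
\begin{equation}\label{weyl}
|\tl_a-\lambda_a|\le\tfrac\ka2w_a^{-2\beta},\qquad|\tl_a(\rho)-\tl_a(\rho')|\le\tfrac\ka2|\rho-\rho'| .
\end{equation}
The \emph{divisors of index $k\in\Z^n$} are the functions \eqref{div} with $\tl$ in place of $\lambda$. For $k=0$ we omit the first one, and also the last one when $w_a=w_b$. For $0<\eta<1$, and $\tau$ to be chosen now, put
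$$\ka_k=\ka\Big(\frac{\eta}{1+|k|}\Big)^{\tau}.$$
Let $\D(h,\eta)$ be the closed set of $\rho\in\D$ at which, for every $k$, all divisors of index $k$ have modulus at least $\ka_k$.

\begin{lemma}\label{measure}
There is $\tau=\tau(n,d^*,\beta,\alpha_1,\alpha_2)$ such that
$$\meas(\D\setminus\D(h,\eta))\le C\eta\,(\ka/\delta_0)^{\min(1,\alpha_2)} .$$
\end{lemma}

\begin{proof}
If $k=0$, or if the first alternative of A2 holds for $k$, then A1, A2 and \eqref{weyl} show that the divisors have modulus at least $\min(c_0,\delta_0)-\ka\ge\ka_k$.

Otherwise each divisor of index $k$ increases in the direction $\zz$ at rate at least $\delta_0-\ka\ge\delta_0/2$. As $\D$ is convex, each one excludes a set of measure at most $C\ka_k/\delta_0$. It remains to reduce to finitely many divisors. Put
$$N=\frac{1+|k|}\eta,\qquad\tau_1=\frac{\alpha_1+n+2}{\alpha_2},\qquad\tau_2=\max\Big(1,\frac{\tau_1}{2\beta}\Big),$$
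and take $\tau=\max(\tau_1,\,2\tau_2(d^*+1)+n+2)$.

By A3, outside a set of measure $CN^{-n-2}(\ka/\delta_0)^{\alpha_2}$ we have $|\lan k,\om\ran+\lambda_a-\lambda_b|\ge2\ka N^{-\tau_1}$ for all $a,b$. If moreover $w_a,w_b\ge N^{\tau_2}$, then \eqref{weyl} gives
$$|\lan k,\om\ran+\tl_a-\tl_b|\ge\ka N^{-\tau_1}\ge\ka_k.$$

Consider any other divisor whose modulus is less than $1$ somewhere on $\D$. Since $|\lan k,\om\ran|\le CN$, A1 shows that its indices satisfy $w_a,w_b\le CN^{\tau_2}$. There are at most $CN^{2\tau_2(d^*+1)}$ such divisors. Together they exclude a set of measure at most $CN^{-n-2}\ka/\delta_0$.

Finally $\sum_kN^{-n-2}\le C\eta$.
\end{proof}

\subsection{Solution of the equation}
The flow of $h$ is
$$\phi^t(\theta,r,\zeta)=(\theta+t\om,\ r,\ e^{tJA}\zeta).$$
The matrix $JA$ is real, antisymmetric and block diagonal, so $e^{tJA}$ is unitary on $Y_s$ and \eqref{inv} applies to $\phi^t$. By the variation of constants formula,
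$$\p_\rho(g\circ\phi^t)=(\p_\rho g)\circ\phi^t+\int_0^t\{g\circ\phi^u,\p_\rho h\}\circ\phi^{t-u}\,du .$$
Here $|\p_\rho h|_1^0\le C$, because $A_0$ does not depend on $\rho$. With Lemma \ref{lie} we obtain
\begin{equation}\label{flow}
|g\circ\phi^t|_{\nu-\eta}\le(1+C|t|/\eta)\,|g|_\nu .
\end{equation}

Fix a real Schwartz function $\chi$ such that $\int\chi=1$ and $\int\chi(t)e^{iyt}dt=0$ for $|y|\ge1$. For instance, take the inverse Fourier transform of an even bump function.

\begin{proposition}\label{homo}
Let $P=P^{(0)}+P^{(1)}+P^{(2)}\in\Hc_\nu$ be real, with $\Nc P=0$. For every $\rho\in\D$ define
\begin{equation}\label{S}
S=-\sum_{k\in\Z^n}\int_\R\chi(t)\int_0^{t/\ka_k}\hat P_k\circ\phi^u\,du\,dt .
\end{equation}
Then $S=S^{(0)}+S^{(1)}+S^{(2)}$ is a real element of $\Hc_{\nu-\eta}$, and
\begin{equation}\label{Sest}
|S^{(m)}|_{\nu-\eta}\le C\ka^{-2}\eta^{-(4\tau+n+1)}|P^{(m)}|_\nu,\qquad m=0,1,2 .
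\end{equation}
If $\rho\in\D(h,\eta)$, then $\{S,h\}=P$ on $\Oc^\sharp_{\nu-\eta}$.
\end{proposition}

\begin{proof}
The map $P\mapsto S$ preserves degrees. It preserves reality because $\ka_{-k}=\ka_k$. By \eqref{proj} and \eqref{flow}, each used with loss $\eta/2$, the $k$-th term of \eqref{S} has norm at most
$$C\eta^{-1}\ka_k^{-2}e^{-\sigma\eta|k|/2}\,|P|_\nu\int(|t|+t^2)|\chi(t)|\,dt .$$
Summing over $k$, and applying this to each $P^{(m)}$, gives \eqref{Sest}.

Now fix $\rho\in\D(h,\eta)$. Both $\{S,h\}=dS\cdot X_h$ and $P$ are continuous on $\Oc^\sharp_{\nu-\eta}$ for the topology of $E^\sharp$. So it is enough to compare them when $\zeta$ is supported on finitely many given clusters, a condition that $\phi^t$ preserves.

On each cluster choose linear coordinates $\xi_a^\pm$ in which $J$ acts by $\pm i$ and $JA$ by $\pm i\tl_a$. Then $\hat P_k$ is a finite linear combination of monomials $g$, each equal to $e^{i\lan k,\theta\ran}$ times one of
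$$1,\quad r_i,\quad\xi_a^\pm,\quad\xi_a^+\xi_b^+,\quad\xi_a^-\xi_b^-,\quad\xi_a^+\xi_b^- .$$
The condition $\Nc P=0$ says exactly that, for $k=0$, the monomials $1$, $r_i$ and $\xi_a^+\xi_b^-$ with $w_a=w_b$ are absent. Hence $g\circ\phi^u=e^{iyu}g$, where $y$ is a divisor of index $k$ or the opposite of a divisor of index $-k$. In particular $|y|\ge\ka_k$, and the contribution of $g$ to $S$ is
$$-\int\chi(t)\,\frac{e^{iyt/\ka_k}-1}{iy}\,dt\ g=\frac g{iy}.$$
Since $\{g,h\}=iyg$, this proves $\{S,h\}=P$.
\end{proof}

Because $h$ is unbounded, its composition with the flow of $S$ needs a justification.

\begin{lemma}\label{unb}
Let $\rho\in\D(h,\eta)$ and assume $C_1\eta^{-1}|S|_{\nu-\eta}\le\frac12$. Then $\Phi_S^1$ maps $\Oc^\sharp_{\nu-2\eta}$ into $\Oc^\sharp_{\nu-\eta}$, holomorphically for the norm of $E^\sharp$, and
$$h\circ\Phi_S^1=h-\int_0^1P\circ\Phi_S^t\,dt=h-\sum_{l\ge0}\frac{\ad_S^lP}{(l+1)!}.$$
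\end{lemma}

\begin{proof}
Differentiate $\{S,h\}=P$ with respect to each $\zeta_a$. As in \eqref{comm}, the $\zeta$-components satisfy
$$JA\,X_S^\zeta=(DX_S\,X_h-X_P)^\zeta .$$
The right hand side is holomorphic from $\Oc^\sharp_{\nu-\eta}$ to $Y_s$, and is bounded by a constant times $1+\|\zeta\|_{s+\gamma}$. The operator $A-A_0$ is bounded, and $A_0:Y_{s+\gamma}\to Y_s$ is an isomorphism. So $X_S$ is a holomorphic vector field on $\Oc^\sharp_{\nu-\eta}\subset E^\sharp$ with at most linear growth. By Gronwall's lemma, its trajectories starting in $\Oc^\sharp_{\nu-2\eta}$ remain in $E^\sharp$ up to time $1$. Along them, $\frac d{dt}h\circ\Phi_S^t=\{h,S\}\circ\Phi^t_S=-P\circ\Phi_S^t$.
\end{proof}

\section{Proof of the KAM theorem.}\label{s6}

\subsection{The KAM step}
Let $h$ satisfy \eqref{close} and let $f\in\Hc_\nu$ be real. Put
$$Q=f^{\ge3},\qquad P=f-Q-\Nc f,$$
and let $S$ be given by \eqref{S}. For every $\rho\in\D$ we \emph{define}
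\begin{equation}\label{plus}
h_+=h+\Nc f,\qquad f_+=Q+\sum_{l\ge1}\frac{\ad_S^lf}{l!}-\sum_{l\ge1}\frac{\ad_S^lP}{(l+1)!}.
\end{equation}
By \eqref{Nf} and \eqref{Sest},
\begin{equation}\label{K}
C_1\eta^{-1}|S^{(m)}|_{\nu-\eta}\le K|f^{(m)}|_\nu,\qquad\text{where } K=C\ka^{-2}\eta^{-(4\tau+n+2)}\ge1 .
\end{equation}

\begin{lemma}\label{step}
There is $c_2>0$ with the following property. Let $\beps,\vt\in(0,1]$, and assume
$$|f^{(m)}|_\nu\le\beps\vt^{5-m}\quad(m=0,1,2),\qquad|Q|_\nu\le5\beps,\qquad K^2\beps\vt\le c_2 .$$
Then $|S|_{\nu-\eta}\le3K\beps\vt^3$ and $|h_+-h|_1\le C\beps\vt^3$. The function $f_+\in\Hc_{\nu-2\eta}$ is real, and
$$|f_+^{(m)}|_{\nu-2\eta}\le\beps(\vt/2)^{5-m}\quad(m=0,1,2),\qquad|f_+^{\ge3}-Q|_{\nu-2\eta}\le\beps\vt/2 .$$
If $\rho\in\D(h,\eta)$, then $(h+f)\circ\Phi_S^1=h_++f_+$ on $\Oc^\sharp_{\nu-2\eta}$.
\end{lemma}

\begin{proof}
By \eqref{K}, $y:=C_1\eta^{-1}|S|_{\nu-\eta}\le3K\beps\vt^3$, which is at most $\frac12$ if $c_2\le\frac16$. So Lemmas \ref{lie} and \ref{unb} apply, and they give the last assertion. The bound on $h_+-h$ is \eqref{Nf}.

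Write $f_+=Q+\{Q,S\}+R$, so that
$$R=\{f-Q,S\}+\sum_{l\ge2}\frac{\ad_S^lf}{l!}-\sum_{l\ge1}\frac{\ad_S^lP}{(l+1)!}.$$
By \eqref{ad} and \eqref{K},
\begin{gather*}
|R|_{\nu-2\eta}\le y|f-Q|_\nu+2y^2|f|_\nu+2y|P|_\nu\le CK^2\beps^2\vt^6,\\
|\{Q,S^{(i)}\}|_{\nu-2\eta}\le5K\beps^2\vt^{5-i}\qquad(i=0,1,2).
\end{gather*}
The bracket $\{Q,S^{(i)}\}$ contains only degrees $\ge i+1$. It therefore contributes to $f_+^{(m)}$ only if $i<m$, and then $5-i\ge6-m$. Using \eqref{proj} we get
\begin{align*}
|f_+^{(m)}|_{\nu-2\eta}&\le CK^2\beps^2\vt^{6-m}\le Cc_2\,\beps\vt^{5-m},\\
|f_+^{\ge3}-Q|_{\nu-2\eta}&\le4|f_+-Q|_{\nu-2\eta}\le CK^2\beps^2\vt^3\le Cc_2\,\beps\vt .
\end{align*}
It suffices to take $Cc_2\le2^{-5}$.
\end{proof}

\subsection{Choice of parameters and iteration}
Let $f_0=f$ be the perturbation in Theorem \ref{main}. By Lemma \ref{embed}, $|f_0|_{9/10}\le\beps:=C\eps$. For $j\ge0$ set
$$\vt_j=2^{-j},\qquad\eta_j=\frac1{10(j+1)^2},\qquad\nu_0=\frac9{10},\qquad\nu_{j+1}=\nu_j-2\eta_j .$$
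Then $\nu_j>\frac12$ for all $j$. The constant $K_j$ given by \eqref{K} with $\eta=\eta_j$ is $\ka^{-2}$ times a fixed power of $j+1$, up to a constant factor. Hence, for small $\eps_0$,
\begin{equation}\label{small}
\sup_jK_j^2\beps\vt_j\le C\eps^{21/25}\le c_2,\qquad\sum_jK_j\beps\vt_j^3\le C\eps^{23/25}.
\end{equation}

Starting from $(h_0,f_0)$, define $S_j$ and $(h_{j+1},f_{j+1})$ by \eqref{S} and \eqref{plus}, with $(\nu,\eta)=(\nu_j,\eta_j)$. We claim that for all $j$
\begin{equation}\label{ind}
\begin{gathered}
|f_j^{(m)}|_{\nu_j}\le\beps\vt_j^{5-m}\quad(m=0,1,2),\qquad|f_j^{\ge3}|_{\nu_j}\le(5-\vt_j)\beps,\\
|h_j-h_0|_1\le C\beps\sum_{i<j}\vt_i^3 .
\end{gathered}
\end{equation}
For $j=0$ this follows from \eqref{proj}. Suppose it holds at rank $j$. Then $h_j$ satisfies \eqref{close}, and by \eqref{small} Lemma \ref{step} applies. It gives \eqref{ind} at rank $j+1$.

\subsection{Passage to the limit and proof of Theorem \ref{main}}
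By Lemma \ref{step}, $h_j-h_0$ converges in $\Hc_1$ and $f_j$ converges in $\Hc_{1/2}$. This yields a normal form
$$h_\infty=e+\lan\om,r\ran+\tfrac12\lan\zeta,A\zeta\ran,\qquad|h_\infty-h_0|_1\le C\eps,$$
and a function $f_\infty$ with no terms of degree $0$, $1$ or $2$. So $\om$ and $A$ satisfy (ii), and $\tilde f=f_\infty+e$ has the vanishing properties stated in (i). Define
$$\D'=\D(h_\infty,\eta_0)\cap\bigcap_{j\ge0}\D(h_j,\eta_j).$$
Since $\sum\eta_j<\infty$, Lemma \ref{measure} gives $\meas(\D\setminus\D')\le C\eps^{\min(1,\alpha_2)/150}\le\eps^\alpha$. Fix $\rho\in\D'$.

\medskip
\noindent{\it The transformation.}
Let $\Phi_j=\Phi^1_{S_0}\circ\dots\circ\Phi^1_{S_{j-1}}:\Oc_{\nu_j}\to\Oc_{\nu_0}$, and put $\ell_j=|S_j|_{\nu_j-\eta_j}$. By Lemma \ref{step} and \eqref{small}, $\sum\ell_j\le C\eps^{23/25}$. Lemma \ref{lie}, the chain rule and the convexity of $\Oc_{\nu_j}$ give
$$\|D\Phi_j-\Id\|\le e^{\sum_i\ell_i}-1\le\tfrac12,\qquad\|\Phi_{j+1}-\Phi_j\|\le\tfrac32\ell_j .$$
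So $\Phi_j$ converges uniformly on $\Oc_{1/2}$ to a real holomorphic map $\Phi:\Oc_{1/2}\to\Oc_1$, with $\|\Phi-\Id\|\le C\eps^{23/25}$. By Cauchy's inequality, $D\Phi_j\to D\Phi$ at each point. Hence $\Phi$ is symplectic and $\|D\Phi-\Id\|\le\frac12$. As $\Oc_{1/2}$ is convex, $\Phi$ is a diffeomorphism onto its image. This completes the proof of (ii).

\medskip
\noindent{\it The conjugacy.}
Put $H_j=h_j+f_j$ for $0\le j\le\infty$. By Lemmas \ref{unb} and \ref{step}, $H_0\circ\Phi_j=H_j$ on $\Oc^\sharp_{1/2}$ for finite $j$. The operator $D\Phi_j$ is symplectic and invertible on $E$, and $E^\sharp$ is dense in $E$. Differentiating this identity therefore gives
$$X_{H_0}\circ\Phi_j=D\Phi_j\,X_{H_j}\qquad\text{on }\Oc_{1/2}^\sharp .$$
At each point $z\in\Oc^\sharp_{1/2}$ the right hand side converges in $E$, and so does $X_f(\Phi_j(z))$. Thus $A_0\Phi_j^\zeta(z)$ converges in $Y_s$, which means that $\Phi_j(z)\to\Phi(z)$ in $E^\sharp$. Both identities now pass to the limit:
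\begin{equation}\label{conj}
H_0\circ\Phi=H_\infty,\qquad X_{H_0}\circ\Phi=D\Phi\,X_{H_\infty}\qquad\text{on }\Oc_{1/2}^\sharp .
\end{equation}
This proves (i).

\medskip
\noindent{\it Linear stability.}
We have $X_{H_\infty}(\theta,0,0)=(\om,0,0)$, so $\Phi(\theta+t\om,0,0)$ is a solution by \eqref{conj}. Differentiating the second identity in \eqref{conj} shows that $D\Phi$ conjugates the linearized equations of $H_\infty$ and $H_0$ along these solutions. The operator $D\Phi$ and its inverse are uniformly bounded on $E$.

Since $f_\infty=f_\infty^{\ge3}$, the linearized equations of $H_\infty$ for the variations $r'$ and $\zeta'$ are
$$\dot r'=0,\qquad\dot\zeta'=JA\zeta'+v(\theta+t\om),\qquad v(\theta)=J\p_r\nabla_\zeta f_\infty(\theta,0,0)\,r' .$$
The group $e^{tJA}$ is unitary on $Y_s$. The function $v=\sum v_ke^{i\lan k,\theta\ran}$ is analytic with values in $Y_s$. As $\rho\in\D(h_\infty,\eta_0)$, we have $\|(i\lan k,\om\ran-JA)^{-1}\|\le C\ka^{-1}(1+|k|)^\tau$. So
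$$\sum_k(i\lan k,\om\ran-JA)^{-1}v_k\,e^{i\lan k,\theta+t\om\ran}$$
is a bounded solution. Any other solution differs from it by $e^{tJA}\zeta_0$ for some $\zeta_0\in Y_s$. This proves (iii) and completes the proof of Theorem \ref{main}. \qed

\end{document}
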